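\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Second differences and $L_2$ bounds for the Kuramoto-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the coercivity theorem of Bronski and Gambill \cite{BG}, which underlies the bound $\limsup_{t\to\infty}\|u\|_2\le CL^{3/2}$ for the periodic Kuramoto-Sivashinsky equation and its destabilized version. Our potential is made from a constant, an arbitrary bump, and the same bump dilated by two. Coercivity then follows from the inequality $2a^2-b^2\le(2a-b)^2$ and the Cauchy-Schwarz bound for a second difference. The same computation gives the $L_2$ bound for all mean-zero data.
\end{abstract}

\section{INTRODUCTION}

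\subsection{Background}

Consider real, $2L$-periodic solutions of
\begin{equation}\label{KS}
u_t=-u_{xxxx}-u_{xx}+\gamma u+uu_x,\qquad \int_{-L}^L u\,dx=0 .
\end{equation}
This is the Kuramoto-Sivashinsky (KS) equation when $\gamma=0$, and the destabilized KS equation when $\gamma>0$. Long waves are linearly unstable, and a basic problem is to bound the eventual size of $\|u\|_2$ in terms of $L$.

Nicolaenko, Scheurer and Temam \cite{NST} obtained the bound $CL^{5/2}$ for odd solutions of the KS equation by following the distance from $u$ to a fixed profile. Goodman \cite{Good} and Collet, Eckmann, Epstein and Stubbe \cite{CEES} removed the symmetry assumption by translating the profile, and the latter authors lowered the exponent to $8/5$. Bronski and Gambill \cite{BG} reached $3/2$ for every fixed $\gamma\ge0$. For $\gamma>0$ this matches the size of the shock-like steady states found by Wittenberg \cite{W02}. Their construction was adapted to a nonlocal equation in \cite{BFG}, and extended by Wittenberg \cite{W14} to track the dependence on parameters. Fantuzzi and Wynn \cite{FW} optimized the profile numerically.

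For $\gamma=0$ other methods give more. Giacomelli and Otto \cite{GO} proved the bound $o(L^{3/2})$. Time averages were bounded by $L^{5/6}$, up to logarithms, in \cite{Otto,GJO}, and Ingimarson, Kukavica and Xu \cite{IKX} recently obtained $CL^{5/6}$ at all large times. These results concern $\gamma=0$ and do not supply a coercive potential.

The main theorem of \cite{BG} asserts that such a potential exists. Its proof substitutes $v=u/x$, lowers the order by a Hardy-type inequality, bounds a Schr\"odinger form with a step potential by a $3\times3$ matrix, and then smooths a singular weight. Here we replace these four steps by a comparison of $u(0)$, $u(s)$ and $u(2s)$. The Lyapunov method is that of \cite{NST}, the scaling of the potential and its shape (a well next to a barrier) come from \cite{BG}, and the minimization over translates is Goodman's. Our contribution is to take the barrier to be a dilate of the well, and the resulting proof of coercivity. No result from these papers is assumed.

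\subsection{Preliminary Lemmas}

Integrals and norms are over $[-L,L]$ unless indicated, $\|\cdot\|$ is the $L_2$ norm, and $C$ denotes an absolute constant. We take $L\ge1$; see Remark \ref{small} for shorter intervals. Given a smooth $2L$-periodic function $\phi$, set
\[
Q(u)=\int u_{xx}^2-u_x^2+\phi_xu^2 .
\]
We record two standard facts. The first explains the role of $Q$, and is not needed until Section \ref{general}.

\begin{lemma}\label{energy}
Every smooth solution of \eqref{KS} with $\gamma\ge0$ satisfies
\[
\frac12\frac{d}{dt}\|u+2\phi\|^2\le-Q(u)+\frac14\|u_{xx}\|^2+2\gamma\|u\|^2+4\|\phi_{xx}+\phi\|^2+\gamma\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{KS} by $u+2\phi$ and integrate by parts. The left side equals
\[
-Q(u)+\gamma\|u\|^2-2\int u_{xx}(\phi_{xx}+\phi)+2\gamma\int u\phi .
\]
Use $2|ab|\le\frac14a^2+4b^2$ in the first integral and $2|ab|\le a^2+b^2$ in the second.
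\end{proof}

The second fact is immediate for periodic $u$, by integration by parts. We prove it without boundary conditions because the theorem of \cite{BG} imposes none at $\pm L$.

\begin{lemma}\label{interp}
For $u\in C^2[-L,L]$ we have $\|u_x\|^2\le\frac14\|u_{xx}\|^2+64\|u\|^2$.
\end{lemma}

\begin{proof}
For $-L\le x\le0$, Taylor's formula reads
\[
u_x(x)=2u(x+\tfrac12)-2u(x)-\int_0^{1/2}(1-2y)\,u_{xx}(x+y)\,dy .
\]
By Minkowski's inequality,
\[
\int_{-L}^0u_x^2\le\bigl(4\|u\|+\tfrac14\|u_{xx}\|\bigr)^2\le32\|u\|^2+\tfrac18\|u_{xx}\|^2 .
\]
Add the same estimate for $u(-x)$.
\end{proof}

\section{MAIN RESULTS}

\subsection{Scaling and Second Differences}

This subsection is motivation only. To make $Q$ positive we would like $\phi_x$ to be a large constant. Periodicity forces $\int\phi_x=0$, so we must add a correction with negative mass of order $L$. We put it near the origin, where $u$ will be assumed to vanish. Linear functions cost nothing in $\|u_{xx}\|$, so the correction should still have positive integral against $x^2$.

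Two points are enough to arrange this. Weight $-2$ at $s$ and weight $+1$ at $2s$ give mass $-1$ and second moment $2s^2$. These weights can act negatively on $u^2$ only if $u$ bends, and the loss is at most $s^3\|u_{xx}\|^2$. With mass of order $L$ we can therefore afford $s\sim L^{-1/3}$. Averaging over such $s$ gives a smooth potential of height $L^{4/3}$, which is the critical scaling identified in \cite{BG}.

\subsection{Proof of the Main Theorem}

The case $\mu=1$ of the following statement gives Theorem 1 of \cite{BG}.

\begin{theorem}\label{main}
For all $L\ge1$ and $\mu\ge1$ there is a smooth, mean-zero, $2L$-periodic function $\phi$ such that
\begin{equation}\label{coercive}
\int u_{xx}^2-u_x^2+\phi_xu^2\ \ge\ \frac14\|u_{xx}\|^2+\mu\|u\|^2
\end{equation}
for every $u\in C^2[-L,L]$ with $u(0)=0$, and
\begin{equation}\label{norms}
\|\phi\|\le C\mu L^{3/2},\qquad \|\phi\|_{H^2}\le C(\mu L)^{3/2}.
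\end{equation}
\end{theorem}

\begin{proof}
\emph{The potential.} Fix once and for all a function $\eta\in C_0^\infty(0,1)$ with $\eta\ge0$ and $\int\eta=1$. Put
\[
\lambda=\mu+64,\qquad h=(4\lambda L)^{-1/3},\qquad \rho(x)=\frac{2\lambda L}{h}\,\eta\Bigl(\frac xh\Bigr),
\]
so that $\int\rho=2\lambda L$ and $2h<L$. Let $\phi$ be the mean-zero function on $[-L,L]$ with
\begin{equation}\label{phi}
\phi_x(x)=\lambda-2\rho(x)+\tfrac12\rho(x/2).
\end{equation}
The right side equals $\lambda$ near $\pm L$ and has integral $2\lambda L(1-2+1)=0$. Hence $\phi$ extends to a smooth periodic function.

\emph{Coercivity.} For any $u\in C^2[-L,L]$ and $0\le s\le h$, let $w(s)=2u(s)-u(2s)$. Substitute $x=2s$ in the last term of \eqref{phi} and use the identity $2a^2-b^2=(2a-b)^2-2(a-b)^2$. This gives
\begin{equation}\label{square}
\int(\lambda-\phi_x)u^2=\int_0^h\rho(s)\bigl(2u(s)^2-u(2s)^2\bigr)\,ds\le\int_0^h\rho\,w^2 .
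\end{equation}
Now $u(0)-w(s)$ is a second difference, so by Cauchy-Schwarz
\[
|u(0)-w(s)|=\Bigl|\int_0^s\!\!\int_y^{y+s}u_{xx}(x)\,dx\,dy\Bigr|\le s^{3/2}\|u_{xx}\| .
\]
Therefore
\begin{equation}\label{diff}
\int_0^h\rho\,\bigl(w-u(0)\bigr)^2\le2\lambda Lh^3\|u_{xx}\|^2=\frac12\|u_{xx}\|^2 .
\end{equation}
If $u(0)=0$, then \eqref{square} and \eqref{diff} give $\int\phi_xu^2\ge\lambda\|u\|^2-\frac12\|u_{xx}\|^2$. Together with Lemma \ref{interp}, this is \eqref{coercive}.

\emph{The norms.} Since $\phi$ vanishes somewhere, $|\phi|\le\int|\phi_x|\le8\lambda L$, and so $\|\phi\|\le C\lambda L^{3/2}$. Also
\[
\|\phi_{xx}\|\le3\|\rho'\|=6\lambda Lh^{-3/2}\|\eta'\|=12(\lambda L)^{3/2}\|\eta'\| .
\]
As $\|\phi_x\|^2\le\|\phi\|\,\|\phi_{xx}\|$ and $\lambda\le65\mu$, we obtain \eqref{norms}.
\end{proof}

\begin{remark}\label{small}
A lower bound on $L$ is implicit in \cite{BG}, and is necessary: for $u=x$, inequality \eqref{coercive} forces $\int x^2\phi_x\ge2L$, hence $\|\phi_x\|\ge\sqrt{10}\,L^{-3/2}$. Any lower bound will do. If $L\ge L_0$ with $0<L_0\le\frac12$, use the step $L_0$ instead of $\frac12$ in Lemma \ref{interp}, which changes $64$ to $16L_0^{-2}$, and take $\lambda=\mu+16L_0^{-4}$. Then $2h<L$ still holds, and the proof goes through with $C$ depending on $L_0$.
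\end{remark}

\subsection{General Mean-Zero Data}\label{general}

The hypothesis $u(0)=0$ was used only to pass from \eqref{square} to \eqref{diff}. An orthogonality condition serves equally well.

\begin{lemma}\label{orth}
With $\phi$ as in \eqref{phi}, inequality \eqref{coercive} also holds for every $u\in C^2[-L,L]$ with $\int u=\int\phi_xu=0$.
\end{lemma}

\begin{proof}
We have $\int_0^h\rho w=\int(\lambda-\phi_x)u=0$, so $\int_0^h\rho w^2\le\int_0^h\rho\,(w-u(0))^2$. Combine \eqref{square}, \eqref{diff} and Lemma \ref{interp} as before.
\end{proof}

This condition is exactly what Goodman's choice of the nearest translate \cite{Good} provides. We thus recover the $L_2$ bound of \cite{BG}, with the linear growth in $\gamma$ obtained in \cite{W14}.

\begin{theorem}\label{ball}
Let $L\ge1$ and $\gamma\ge0$. Every solution of \eqref{KS} that is smooth for $t>0$ satisfies
\[
\limsup_{t\to\infty}\|u(\cdot,t)\|\le C(1+\gamma)L^{3/2}.
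\]
\end{theorem}

\begin{proof}
Take $\phi$ as in \eqref{phi} with $\mu=1+3\gamma$, and set
\[
F(b,t)=\|u(\cdot+b,t)+2\phi\|^2,\qquad D(t)=\min_bF(b,t).
\]
Since $F$ is smooth, and periodic in $b$, the function $D$ is locally Lipschitz. Fix a time $t$ at which $D$ is differentiable, and a minimizer $b$ for that time. The translate $v=u(\cdot+b,\cdot)$ solves \eqref{KS}, and at time $t$
\[
0=F_b(b,t)=4\int v_x\phi=-4\int\phi_xv .
\]
So Lemma \ref{orth} applies to $v(\cdot,t)$. The function $F(b,\cdot)-D$ is nonnegative and vanishes at $t$, whence $D'(t)=F_t(b,t)$. Lemma \ref{energy} for $v$, with \eqref{coercive} and \eqref{norms}, now gives
\[
D'\le-2(1+\gamma)\|u\|^2+C(1+\gamma)^3L^3 .
\]
Since $D\le2\|u\|^2+8\|\phi\|^2$, it follows that $D'\le-(1+\gamma)D+C(1+\gamma)^3L^3$ for almost every $t$. By Gronwall's inequality, $\limsup_{t\to\infty}D\le C(1+\gamma)^2L^3$. Finally, $\|u\|\le\sqrt D+2\|\phi\|$.
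\end{proof}

\section{CONCLUSIONS}

The coercivity theorem of Bronski and Gambill reduces to the explicit potential \eqref{phi} and the two inequalities \eqref{square} and \eqref{diff}. The exponent can be read off from them: \eqref{diff} requires $Lh^3$ to be small, and the potential then costs $\|\phi_{xx}\|\sim Lh^{-3/2}\sim L^{3/2}$. The function $w$ that controls the quadratic form also expresses the condition for the nearest translate, so solutions without symmetry need no further coercivity argument.

\end{document}
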